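\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{assumption}{Assumption}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathcal{N}}
\newcommand\so{\mathfrak{so}}
\newcommand\gc{\mathfrak{c}}
\newcommand\gh{\mathfrak{h}}
\newcommand\gl{\mathfrak{l}}
\newcommand\hor{\mathrm{H}}
\newcommand\ver{\mathrm{V}}

\title{Killing fields and homogeneity of unit tangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

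\begin{document}

\begin{abstract}
We prove that the unit tangent bundle of a Riemannian manifold, with the Sasaki metric, is locally homogeneous only if the base is flat or locally symmetric of rank one. This is the converse of a theorem of Musso and Tricerri. The proof rests on a complete description of the Killing fields of the unit tangent bundle when the base has dimension at least $3$: they all preserve the fibres, up to the geodesic flow of a space of constant curvature $1$. We also show that the fibres are tangent to the distribution of symmetry only if the base is flat or has constant curvature $2$.
\end{abstract}

\maketitle

\section{Introduction}

The unit tangent bundle $T_1M$ of a Riemannian manifold $M$ carries a natural metric, the Sasaki metric, for which the projection onto $M$ is a Riemannian submersion whose fibres are totally geodesic unit spheres. Every isometry of $M$ lifts to an isometry of $T_1M$. So $T_1M$ is homogeneous whenever $M$ is \emph{two-point homogeneous}, that is, a Euclidean space or a symmetric space of rank one, as was observed by Musso and Tricerri \cite{MT}.

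The converse is a long-standing question, studied by Boeckx and Vanhecke \cite{BV} (see also \cite{BPV} and the survey \cite{C}): \emph{if $T_1M$ is locally homogeneous, must $M$ be locally isometric to a two-point homogeneous space?} The answer is known to be affirmative for special classes of manifolds, for instance if $\dim M\le 3$ or if $M$ is conformally flat \cite{BV}. It is also affirmative if $T_1M$ is locally symmetric \cite{B}, or if the transitive group is required to preserve the contact form of $T_1M$ \cite{CP}. To our knowledge, the general case has remained open. The difficulty is that an isometry of $T_1M$ has no a priori reason to map fibres to fibres.

The main goal of this article is to answer the question without any further hypothesis. Namely,

\begin{mainthm}\label{A}
Let $M$ be a connected Riemannian manifold of dimension $n\ge2$. Then $T_1M$, with the Sasaki metric, is locally homogeneous if and only if $M$ is flat or locally symmetric of rank one. In particular, if $M$ is simply connected, then $T_1M$ is homogeneous if and only if $M$ is two-point homogeneous.
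\end{mainthm}

We obtain this from a description of all the Killing fields of $T_1M$, which requires neither homogeneity nor completeness. We denote by $X^\hor$ and $X^\ver$ the horizontal and the vertical lift of a vector $X$. Thus $u^\hor$ is the generator of the geodesic flow at the point $u\in T_1M$.

\begin{mainthm}\label{B}
Let $M$ be a connected Riemannian manifold of dimension $n\ge3$. The Killing fields of $T_1M$ are exactly the fields
$$Z_u=(\xi_0+pu)^\hor+(\nabla_u\xi_0+Cu)^\ver,$$
where $\xi_0$ is a Killing field of $M$, $C$ is a parallel field of skew-symmetric endomorphisms of $TM$, and $p$ is a constant, which must be zero unless $M$ has constant curvature $1$.
\end{mainthm}

The Killing fields which preserve the fibres were studied by Konno \cite{K}, and Tanno \cite{T} proved that $u^\hor$ is a Killing field only in constant curvature $1$. What is new in Theorem~\ref{B} is that there are no others. The corresponding problem for the frame bundle was treated by Takagi and Yawata \cite{TY}.

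Our first step resembles the method used by Olmos, Reggiani and Tamaru \cite{ORT} to compute the index of symmetry. They consider a totally geodesic foliation by symmetric spaces, such that the metric projects to the space of leaves. By testing the Killing equation on fields which are parallel at a point, they obtain a \emph{bracket formula}: the rate at which the normal directions turn along a transvection of a leaf is given by the bracket of the normal fields. Rigidity then comes from a second computation of the same rate.

The fibres of $T_1M$ also form such a foliation. Here the bracket of horizontal fields is the curvature tensor $R$ of $M$. An analogous bracket formula says that, along the great circle spanned by $u$ and $v$, the horizontal part of a Killing field turns with angular velocity $-R(u,v)$. On the other hand, the great circle is closed, so that only integer frequencies can occur. Hence the horizontal part is a polynomial on each fibre, and its leading term is an eigenvector of $R(u,v)$. We study this leading term on complex null vectors, a device which is familiar from the theory of Osserman manifolds \cite{Gi}. The Bianchi identities leave only two possible curvature tensors. One of them has constant curvature $1$, and the other one cannot occur on an open set.

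We finish with some examples, and with a converse to \cite[Example 6.3]{ORT}, where the fibres of the unit tangent bundle of the sphere of curvature $2$ appear as leaves of symmetry (see also \cite{COR}). The stronger form of the question, in which $T_1M$ is only assumed to be curvature homogeneous, is not treated here.

\section{Preliminaries and basic facts}

We write $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,W)=\la R(X,Y)Z,W\ra$. We also put
$$(X\wedge Y)Z=\la Y,Z\ra X-\la X,Z\ra Y,\qquad (a\otimes a)X=\la a,X\ra a.$$

\subsection{Killing fields and transvections}

A Killing field $\xi$ satisfies $\nabla_X(\nabla\xi)=R(X,\xi)$. Following \cite{ORT}, we call it a \emph{transvection} at $x$ if $(\nabla\xi)_x=0$. The values at $x$ of the transvections at $x$ form the \emph{distribution of symmetry}. On the unit sphere of a Euclidean space, the transvection at $u$ with value $v\perp u$ is the linear field given by $v\wedge u$.

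We will use the following known results.

\begin{thm}\label{known}\
\begin{enumerate}
\item[(i)] {\rm (\cite{N,Si})} On a simply connected, locally homogeneous Riemannian manifold, every germ of a Killing field extends to a global Killing field, and these fields span every tangent space.
\item[(ii)] {\rm (\cite{Sp})} A locally homogeneous Ricci-flat Riemannian manifold is flat.
\item[(iii)] {\rm (\cite{Sz}; see also \cite{Gi})} If the eigenvalues of $X\mapsto(\nabla_uR)(X,u)u$ do not depend on the unit vector $u\in T_xM$, then $(\nabla R)_x=0$.
\item[(iv)] {\rm (\cite{Gr})} If an orthogonal almost complex structure $J$ satisfies $(\nabla_XJ)X=0$ for all $X$, then
$$R(X,Y,Y,X)-R(X,Y,JY,JX)=|(\nabla_XJ)Y|^2.$$
\end{enumerate}
\end{thm}

\subsection{The Sasaki metric}

Let $\pi:T_1M\to M$ be the projection. A vector field on $T_1M$ is written uniquely as
$$Z=\xi^\hor+\eta^\ver,$$
where $\xi(u),\eta(u)\in T_{\pi(u)}M$ and $\eta(u)\perp u$. The Sasaki metric is given by $|Z|^2=|\xi|^2+|\eta|^2$. We denote by $D_X\xi$ the covariant derivative of $\xi$ along the horizontal lift of $X$, and by $\partial_v\xi$ its ordinary derivative along the fibre in the direction $v\perp u$. For vector fields $X,Y$ on $M$ one has, on $TM$ (see \cite{D}),
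\begin{equation}\label{lifts}
[X^\hor,Y^\hor]=[X,Y]^\hor-(R(X,Y)u)^\ver,\qquad [X^\hor,Y^\ver]=(\nabla_XY)^\ver.
\end{equation}

\subsection{Null vectors and curvature tensors}

Let $V$ be a Euclidean space of dimension $n\ge3$. All tensors on $V$, including the inner product, are extended complex multilinearly to $V^\C$. The null cone
$$\N=\{z\in V^\C\setminus\{0\}:\la z,z\ra=0\}$$
is a connected complex manifold which spans $V^\C$, and $T_z\N=z^\perp$. A polynomial which vanishes on a non-empty open subset of $\N$ is divisible by $\la z,z\ra$. In particular, a non-zero homogeneous harmonic polynomial does not vanish identically on $\N$.

An algebraic curvature tensor $R$ on $V$ is determined by its Jacobi operators $R_uX=R(X,u)u$. We will need the tensors
$$R^1(X,Y)=X\wedge Y,\qquad R^J(X,Y)=JX\wedge JY-2\la JX,Y\ra J,$$
where $J$ is an orthogonal complex structure. They satisfy $R^1_z=-z\otimes z$ for $z\in\N$, and $R^J_u=3\,Ju\otimes Ju$ for all $u$.

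\begin{remark}\label{nulljacobi}
If $R_z=0$ for all $z\in\N$, then $R=0$. Indeed, $R_u=\la u,u\ra A$ for a fixed endomorphism $A$, and $R_uu=0$ gives $A=0$.
\end{remark}

\begin{remark}\label{smoothJ}
Regarded as an operator on $\so(V)$, the tensor $R^J$ has the eigenvalue $n+1$ on $\R J$, and the eigenvalues $\pm1$ on the orthogonal complement. So, if a smooth tensor field has the form $R^J$ at every point, then $J$ can locally be chosen to be smooth.
\end{remark}

\section{The degree of a Killing field}

\subsection{The bracket formula}

We first write down the Killing equation of $T_1M$. Part (iii) below plays the role of the bracket formula of \cite[Section 3.1]{ORT}.

\begin{prop}\label{bracket}
The field $Z=\xi^\hor+\eta^\ver$ is a Killing field of $T_1M$ if and only if the following conditions hold.
\begin{enumerate}
\item[(i)] The endomorphism $X\mapsto D_X\xi$ is skew-symmetric at every point.
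\item[(ii)] $\eta(u)=Pu$, for a field $P$ of skew-symmetric endomorphisms of $TM$.
\item[(iii)] For all $x\in M$, all orthonormal $u,v\in T_xM$ and all $X\in T_xM$,
\begin{equation}\label{bf}
\la\partial_v\xi+R(u,v)\xi,X\ra=-\la(\nabla_XP)u,v\ra.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Fix $u\in T_1M$ and let $x=\pi(u)$. We use two kinds of test fields. The first are the lifts $X^\hor$ of vector fields $X$ which are parallel at $x$. The second are the fields $E_v:u'\mapsto(Au')^\ver$, where $v\perp u$ and $A$ is a field of skew-symmetric endomorphisms, parallel at $x$, with $A_x=v\wedge u$. On the fibre over $x$, the field $E_v$ is the transvection at $u$ with value $v$.

The inner product of any two test fields has zero differential at $u$. So the Killing equation at $u$ reads
$$\la[F,Z],F'\ra+\la F,[F',Z]\ra=0\qquad\text{for all test fields }F,F'.$$
From \eqref{lifts} we have, at $u$,
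$$[X^\hor,Z]=(D_X\xi)^\hor+(D_X\eta-R(X,\xi)u)^\ver,\qquad [E_v,Z]=(\partial_v\xi)^\hor+(\partial_v\eta-A\eta)^\ver,$$
and $A\eta$ is a multiple of $u$. Two horizontal test fields give (i). Two vertical ones say that $\eta$ is a Killing field of each fibre, which is (ii). One of each kind gives
$$\la D_X\eta,v\ra-R(X,\xi,u,v)+\la\partial_v\xi,X\ra=0,$$
which is (iii), since $D_X\eta=(\nabla_XP)u$.
\end{proof}

\begin{remark}\label{projectable}
The fields listed in Theorem~\ref{B} are Killing fields. For $p=0$ this follows from Proposition~\ref{bracket}, with $P=\nabla\xi_0+C$, since $\nabla_XP=R(X,\xi_0)$. For $u^\hor$, equation \eqref{bf} becomes $v+R(u,v)u=0$, which holds in constant curvature $1$.

Conversely, let $Z$ be a Killing field such that $\xi=\xi_0$ is constant on each fibre. Then $\xi_0$ is a Killing field of $M$ by (i), and $\nabla_XP=R(X,\xi_0)$ by (iii). So $C=P-\nabla\xi_0$ is parallel, and $Z$ is as in Theorem~\ref{B}, with $p=0$.
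\end{remark}

\subsection{The leading term}

Let now $n\ge3$ and let $Z=\xi^\hor+\eta^\ver$ be a Killing field of $T_1M$. On each fibre we expand $\xi$ in spherical harmonics, $\xi=\sum_k\xi_k$. We regard $\xi_k$ as a smooth tensor field on $M$, whose value at $x$ is a harmonic polynomial map $T_xM\to T_xM$, homogeneous of degree $k$. Parallel transport preserves this expansion. Hence, by Proposition~\ref{bracket}~(i),
\begin{equation}\label{skew}
X\mapsto(\nabla_X\xi_k)(u)\quad\text{is skew-symmetric, for all $k$ and $u$.}
\end{equation}

Let $u,v\in T_xM$ be orthonormal and let $u(t)=\cos t\,u+\sin t\,v$. The bivector $u(t)\wedge u'(t)=u\wedge v$ is constant. So, by \eqref{bf}, the function $f(t)=\xi(u(t))$ satisfies
$$f'+R(u,v)f=\text{constant}.$$
Since $f$ has period $2\pi$, its Fourier coefficients $f_k$ satisfy
\begin{equation}\label{fourier}
R(u,v)f_k=-ikf_k\qquad(k\ne0).
\end{equation}

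\begin{lemma}\label{finite}
If $k$ is greater than the operator norm of $R(u,v)$ for all orthonormal $u,v\in T_xM$, then $\xi_k=0$ at $x$.
\end{lemma}

\begin{proof}
Consider the continuous functions on the unit sphere of $T_xM$ whose $k$-th Fourier coefficient vanishes along every great circle. They form a closed, rotation invariant subspace, which contains the components of $\xi$ by \eqref{fourier}. The spaces of spherical harmonics are irreducible and pairwise inequivalent under rotations. So this subspace contains the components of $\xi_k$ and, if $\xi_k\neq0$, all the harmonics of degree $k$. But it does not contain $\operatorname{Re}(u_1+iu_2)^k$.
\end{proof}

\begin{defi}
The \emph{degree} of $Z$ at $x$ is the largest $d\ge1$ such that $\xi_d\ne0$ at $x$, and it is $0$ if there is no such $d$. If $d\ge1$, the \emph{leading term} of $Z$ at $x$ is the map
$$\zeta:\N\to T_xM^\C,\qquad \zeta(z)=\xi_d(z).$$
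\end{defi}

The leading term is not identically zero. The degree is locally bounded and lower semicontinuous, and so it is locally constant on an open and dense subset of $M$. We write $\zeta$ for $\zeta(z)$ when there is no risk of confusion.

\begin{lemma}\label{eigen}
Let $d\ge1$ be the degree of $Z$ at $x$. For all $z\in\N$ and $w\in T_xM^\C$ one has $\la\zeta,\zeta\ra=0$ and
\begin{align}
R(z,w)\zeta&=d\la z,w\ra\zeta,\label{e1}\\
R(\zeta,w)z&=d\la\zeta,w\ra z,\label{e2}\\
R(z,\zeta)&=-d\,z\wedge\zeta.\label{e3}
\end{align}
\end{lemma}

\begin{proof}
Let $u,v$ be orthonormal and let $z=u-iv$. Then $u(t)=\frac12(e^{it}z+e^{-it}\bar z)$, and so $f_d=2^{-d}\zeta(z)$. Since $R(z,\bar z)=2iR(u,v)$ and $\la z,\bar z\ra=2$, equation \eqref{fourier} gives \eqref{e1} for $w=\bar z$. By rescaling, this holds for every $z\in\N$.

Both sides of \eqref{e1} are holomorphic on the connected manifold $\N\times\N$, and $\{w=\bar z\}$ is a totally real submanifold of maximal dimension. So \eqref{e1} holds on $\N\times\N$, and then for all $w$ by linearity.

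The inner product of \eqref{e1} with $\zeta$ gives $\la\zeta,\zeta\ra=0$. The pair symmetry of $R$ gives \eqref{e2}, and the first Bianchi identity then gives \eqref{e3}.
\end{proof}

\section{Proof of Theorem \ref{B}}

\begin{assumption}
Until the last paragraphs of this section, $n\ge3$ and $Z$ is a Killing field of $T_1M$ which has constant degree $d\ge1$ on an open set $U\subset M$. We work over $U$.
\end{assumption}

For $z\in\N$ let $S=S(z)$ be the endomorphism
$$SX=(\nabla_X\xi_d)(z).$$
It is skew-symmetric by \eqref{skew}. Parallel transport preserves the null cones. So the identities of Lemma~\ref{eigen} can be differentiated covariantly, keeping $z$ parallel, and then the derivative of $\zeta$ in the direction $X$ is $SX$. Complex directions are allowed, by linearity.

\begin{lemma}\label{jacobi}
One has $S\zeta=0$ and $R_\zeta=-S^2-d^2\,\zeta\otimes\zeta$.
\end{lemma}

\begin{proof}
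From $\la\zeta,\zeta\ra=0$ we get $\la SX,\zeta\ra=0$ for all $X$, that is, $S\zeta=0$. Differentiating once more,
$$(\nabla^2_{X,\zeta}\xi_d)(z)=-S^2X.$$
By the Ricci identity, $(\nabla^2_{\zeta,X}\xi_d-\nabla^2_{X,\zeta}\xi_d)(z)$ is equal to $R(\zeta,X)\zeta$ minus the derivative of the polynomial $\xi_d$, at $z$, in the direction $R(\zeta,X)z$. By \eqref{e2} and Euler's formula, this derivative is $d^2\la\zeta,X\ra\zeta$. Therefore
$$(\nabla^2_{\zeta,X}\xi_d)(z)=-S^2X-R_\zeta X-d^2\la\zeta,X\ra\zeta.$$
As an endomorphism in $X$, the left hand side is skew-symmetric by \eqref{skew}, while the right hand side is symmetric. So both vanish.
\end{proof}

\begin{lemma}\label{orthogonal}
One has $\la z,\zeta\ra=0$ for all $z\in\N$.
\end{lemma}

\begin{proof}
The covariant derivative of \eqref{e1} is
$$(\nabla_XR)(z,w,\zeta,t)=d\la z,w\ra\la SX,t\ra-R(z,w,SX,t).$$
By \eqref{e3}, and since $SX\perp\zeta$, we have $R(z,\zeta,SX,t)=d\la z,SX\ra\la\zeta,t\ra$. Using also that $S\zeta=0$ and $\la z,Sz\ra=0$, we obtain
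\begin{align*}
(\nabla_\zeta R)(z,\zeta,z,X)&=-(\nabla_\zeta R)(z,X,\zeta,z)=0,\\
(\nabla_zR)(z,\zeta,X,\zeta)&=-(\nabla_zR)(z,\zeta,\zeta,X)=-d\la z,\zeta\ra\la Sz,X\ra,\\
(\nabla_XR)(z,\zeta,\zeta,z)&=d\la z,\zeta\ra\la SX,z\ra-d\la z,SX\ra\la\zeta,z\ra=0.
\end{align*}
The sum of these three terms is zero, by the second Bianchi identity. Hence $\la z,\zeta\ra Sz=0$.

On the other hand, $R_\zeta z=d\la z,\zeta\ra\zeta$ by \eqref{e1}. So Lemma~\ref{jacobi} gives
$$S^2z=-(d+d^2)\la z,\zeta\ra\zeta.$$
Multiplying by $\la z,\zeta\ra$ we get $\la z,\zeta\ra^2\zeta=0$, and the assertion follows.
\end{proof}

The next result is purely algebraic. It uses only Lemmas~\ref{eigen} and~\ref{orthogonal}, at a single point.

\begin{prop}\label{algebra}
At each point of $U$ one of the following holds.
\begin{enumerate}
\item[(i)] $\zeta(z)\in\C z$ for all $z\in\N$, and $R=dR^1$.
\item[(ii)] $n\ge4$, and there is an orthogonal complex structure $J$ such that $\zeta(z)\in\C Jz$ for all $z\in\N$, and $R=d(R^J-2R^1)$.
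\end{enumerate}
\end{prop}

\begin{proof}
If $z\wedge\zeta(z)=0$ for all $z$, then \eqref{e1} gives $R_z=-d\,z\otimes z$ on a dense subset of $\N$, and (i) follows from Remark~\ref{nulljacobi}. So let us work on the open subset of $\N$ where $z\wedge\zeta\ne0$, which we assume to be non-empty. Since $z$ and $\zeta$ span a totally isotropic plane, $n\ge4$. Let
$$\tilde R=R+2dR^1.$$
For $y\in z^\perp=T_z\N$, let $\zeta'=\zeta'(y)$ be the derivative of $\zeta$ in the direction $y$. Then
\begin{equation}\label{derivatives}
\zeta'(z)=d\zeta,\qquad\la\zeta,\zeta'\ra=0,\qquad\la z,\zeta'\ra=-\la y,\zeta\ra.
\end{equation}

\smallskip\noindent\emph{Step 1. There is a holomorphic function $\lambda$ such that}
\begin{equation}\label{rankone}
\tilde R_\zeta=\lambda\,z\otimes z.
\end{equation}
The derivative of \eqref{e3} is $R(y,\zeta)+R(z,\zeta')=-d(y\wedge\zeta+z\wedge\zeta')$. Apply it to $\zeta$. By \eqref{e1} and \eqref{derivatives},
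$$R_\zeta y-d\la y,\zeta\ra\zeta=d\la y,\zeta\ra\zeta.$$
So the symmetric operator $\tilde R_\zeta=R_\zeta-2d\,\zeta\otimes\zeta$ vanishes on $z^\perp$, which gives \eqref{rankone}.

\smallskip\noindent\emph{Step 2. For all $y\in z^\perp$,}
\begin{equation}\label{conformal}
3d\la\zeta',\zeta'\ra=\lambda\la y,y\ra.
\end{equation}
We compute $\tilde R(\zeta,\zeta',y,\zeta')$ in two ways. Differentiating \eqref{e2} and then putting $w=\zeta'$, we get $R(\zeta,\zeta')y=d\la\zeta',\zeta'\ra z$. By \eqref{derivatives}, $R^1(\zeta,\zeta',y,\zeta')=\la\zeta',\zeta'\ra\la z,\zeta'\ra$. Hence
$$\tilde R(\zeta,\zeta',y,\zeta')=3d\la\zeta',\zeta'\ra\la z,\zeta'\ra.$$
Now differentiate $\tilde R(X,\zeta,\zeta,W)=\lambda\la X,z\ra\la z,W\ra$, and then put $X=\zeta'$ and $W=y$. Since $y\perp z$, this gives
$$\tilde R(\zeta,\zeta',y,\zeta')=\lambda\la y,y\ra\la z,\zeta'\ra.$$
The linear form $y\mapsto\la z,\zeta'\ra=-\la y,\zeta\ra$ is not zero on $z^\perp$, because $\zeta\notin\C z$. So we may cancel it, and \eqref{conformal} follows.

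\smallskip\noindent\emph{Step 3. The function $\lambda$ has no zeros.}
Let $K=\{y\in z^\perp:\zeta'(y)\in\C\zeta\}$ and $I=\zeta'(z^\perp)$. Since $\zeta\in I$, we have $\dim K+\dim I=n$. The derivative of \eqref{e1} is
$$R(y,w)\zeta+R(z,w)\zeta'=d\la y,w\ra\zeta+d\la z,w\ra\zeta'.$$
For $y\in K$ it reduces, by \eqref{e1}, to
\begin{equation}\label{K}
R(y,w)\zeta=d\la y,w\ra\zeta.
\end{equation}
Taking $w=y$ we see that $K$ is totally isotropic.

Assume that $\lambda(z)=0$. Then $I$ is also totally isotropic, by \eqref{conformal}. So both spaces have dimension $n/2$, and $K^\perp=K$. For $y\in K$ we have $\la y,\zeta\ra=-\la z,\zeta'\ra=0$. Thus $\zeta\in K$, and \eqref{K} with $y=\zeta$ gives $\tilde R_\zeta=-3d\,\zeta\otimes\zeta\ne0$. This contradicts \eqref{rankone}.

\smallskip\noindent\emph{Step 4. There is a linear map $L$ such that $\tilde R_q=Lq\otimes Lq$ for all $q\in\N$.}
If $\zeta'(y)=0$, then $y$ lies in the radical $\C z$ of $z^\perp$, by Steps 2 and 3, and so $y=0$ by \eqref{derivatives}. Thus $\zeta:\N\to\N$ is a local biholomorphism, whose differential preserves the radial direction. Regarding $z$ locally as a function of $q=\zeta(z)$, we obtain an open set $O\subset\N$ on which
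$$\tilde R_q=a(q)\otimes a(q),\qquad a=\sqrt\lambda\,z.$$
Choose $q_0\in O$ and a null vector $q_\infty$ with $\la q_0,q_\infty\ra=1$. For small $s$ in $E=\{q_0,q_\infty\}^\perp$ put
$$q(s)=q_0+s-\tfrac12\la s,s\ra q_\infty\in O,\qquad F(s)=a(q(s)).$$

Let $\theta\in E$ be a non-zero null vector. The curve $t\mapsto q(s+t\theta)$ is an affinely parametrized line, and it is nowhere radial. So $g(t)=F(s+t\theta)$ is such that $g$ and $\dot g$ are linearly independent, and $g\otimes g$ is a polynomial in $t$ of degree at most $2$. Differentiating three times we get, in the symmetric algebra,
$$g\,\dddot g+3\,\dot g\,\ddot g=0.$$
Hence $g$ divides $\ddot g$, say $\ddot g=\kappa g$, and then $\dddot g=-3\kappa\dot g$. But also $\dddot g=\dot\kappa g+\kappa\dot g$. Therefore $\kappa=0$.

So the Hessian of $F$ vanishes on the null vectors of $E$. Since $\dim E\ge2$, we have $\partial_i\partial_jF=\delta_{ij}\mu$ in orthonormal coordinates, for a vector valued function $\mu$. Moreover, $\partial_j\mu=\partial_i\partial_i\partial_jF=0$ for $i\ne j$, so that $\mu$ is constant. Then $F(s)=Lq(s)$ for a linear map $L$. The identity $\tilde R_q=Lq\otimes Lq$ holds for the multiples of the vectors $q(s)$. These fill an open subset of $\N$, and so it holds on all of $\N$.

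\smallskip\noindent\emph{Step 5. Conclusion.}
On an open subset of $\N$, the vector $Lq$ is a non-zero multiple of $z$. Hence $L$ is not a scalar, and both $\la Lq,q\ra$ and $\la Lq,Lq\ra$ vanish on $\N$. So $L^tL$ is a scalar, and there are a number $e$ and a symmetric endomorphism $A$ such that, for all $u$,
$$\la Lu,u\ra=e\la u,u\ra,\qquad\tilde R_u=Lu\otimes Lu+\la u,u\ra A.$$
From $\tilde R_uu=0$ we get $A=-eL$. If $e\neq0$, then $L$ would be symmetric, and hence a scalar. Thus $e=0$, $A=0$ and $L$ is skew-symmetric.

Since $\tilde R$ is real, $\bar Lu=\pm Lu$ for every real $u$, and therefore $\bar L=\pm L$. It follows that $L$ is a real or an imaginary multiple of an orthogonal complex structure $J$, and that $\tilde R=cR^J$ for some $c\in\R$. Moreover, $\zeta(z)\in\C Jz$ on an open subset of $\N$, and hence everywhere. Finally,
$$(cR^J-2dR^1)(z,w)Jz=c\la z,w\ra Jz+2(c-d)\la Jz,w\ra z,$$
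and \eqref{e1} gives $c=d$.
\end{proof}

\begin{lemma}\label{notii}
Alternative {\rm (ii)} of Proposition~\ref{algebra} does not occur.
\end{lemma}

\begin{proof}
It occurs exactly at the points where $z\wedge\zeta(z)$ is not identically zero, and these form an open set. Assume that this set is not empty. By Remark~\ref{smoothJ}, we may take $J$ to be smooth on a smaller open set. Then $\zeta(z)=\varphi(z)Jz$ for a smooth function $\varphi$ on the bundle of null cones, and
$$0=\la SX,X\ra=(D_X\varphi)\la Jz,X\ra+\varphi\,\la(\nabla_XJ)z,X\ra.$$
On each null cone, $\varphi\neq0$ on a dense subset. So, by continuity, $\la(\nabla_XJ)X,z\ra=0$ whenever $z\in\N$ and $\la JX,z\ra=0$.

For real $X\ne0$, the null vectors in $(JX)^\perp$ span this hyperplane. Hence $(\nabla_XJ)X$ is a multiple of $JX$. It is also perpendicular to $JX$, since $J$ is orthogonal. Thus $(\nabla_XJ)X=0$.

Let $X,Y$ be unit vectors such that $Y$ is perpendicular to $X$ and to $JX$. From $R=d(R^J-2R^1)$ we get $R(X,Y,Y,X)=-2d$ and $R(X,Y,JY,JX)=d$. Then Theorem~\ref{known}~(iv) gives $|(\nabla_XJ)Y|^2=-3d$, a contradiction.
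\end{proof}

So $R=dR^1$ and $\zeta(z)\in\C z$ on $U$. Then the image of $S$ is contained in $\C z$, and since $S$ is skew-symmetric, $S=0$. Lemma~\ref{jacobi} now reads $-d\,\zeta\otimes\zeta=-d^2\,\zeta\otimes\zeta$, and so $d=1$. Hence $U$ has constant curvature $1$, and $\xi_1$ is a parallel field of endomorphisms for which every null vector is an eigenvector. That is, $\xi=\xi_0+pu$ over $U$, where $p$ is locally constant and nowhere zero.

Let now $Z$ be an arbitrary Killing field of $T_1M$, and define a smooth function on $M$ by $p=\frac1n\operatorname{trace}\xi_1$. Near each point of an open and dense subset of $M$, either the degree of $Z$ is zero or the above discussion applies. In both cases $\xi=\xi_0+pu$, the gradient of $p$ vanishes, and $p\,(R-R^1)=0$. By continuity these identities hold on all of $M$.

So $p$ is a constant, and $M$ has constant curvature $1$ if $p\ne0$. Then $Z-pu^\hor$ is a Killing field whose horizontal part is constant on each fibre, and Remark~\ref{projectable} applies. This proves Theorem~\ref{B}.

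\section{The homogeneous case}

In this section we prove Theorem~\ref{A}. If $M$ is flat or locally symmetric of rank one, then its local isometries act transitively on the unit vectors, and so $T_1M$ is locally homogeneous \cite{MT}. Let us assume, conversely, that $T_1M$ is locally homogeneous.

If $n=2$ and $K$ is the Gauss curvature, then the scalar curvature of $T_1M$ is $2K-\frac12K^2$, by O'Neill's formulas. Since it is constant, so is $K$.

Let $n\ge3$, let $x\in M$ and let $B$ be a small geodesic ball centred at $x$. It suffices to show that $B$ is flat or locally symmetric of rank one, and we may assume that it does not have constant curvature $1$. The manifold $T_1B$ is diffeomorphic to $B\times S^{n-1}$, and so it is simply connected. By Theorem~\ref{known}~(i), its Killing fields span every tangent space. By Theorem~\ref{B}, they are of the form
$$\xi_0^\hor+(\nabla_u\xi_0+Cu)^\ver.$$
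In particular, the Killing fields $\xi_0$ of $B$ span every tangent space of $B$, and $B$ is locally homogeneous.

Let $\Phi$ be the holonomy group of $B$ at $x$, and let $\gc$ be its centralizer in $\so(T_xM)$. Thus $\gc$ consists of the values at $x$ of the parallel fields $C$. Let
$$\gh=\{(\nabla\xi_0)_x:\xi_0\text{ is a Killing field of $B$ with }\xi_0(x)=0\}$$
be the isotropy algebra. Since every vertical vector is the value of a Killing field,
\begin{equation}\label{transitive}
(\gh+\gc)\,u=u^\perp\qquad\text{for every unit vector }u\in T_xM.
\end{equation}

Both $\gh$ and $\gc$ normalize $\Phi$. So they preserve the space of fixed vectors of $\Phi$, and each irreducible summand in the de Rham decomposition of $T_xM$. By \eqref{transitive}, either $B$ is flat or $\Phi$ acts irreducibly. In the second case the commuting algebra of $\Phi$ is $\R$, $\C$ or $\mathbb H$, and there are three possibilities.

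If $\gc\simeq\mathfrak{sp}(1)$, then $B$ is hyperk\"ahler, and hence Ricci-flat. By Theorem~\ref{known}~(ii) it is flat, which contradicts irreducibility.

If $\gc=\R J$, then $B$ is K\"ahler and $\gh$ commutes with $J$. The holomorphic sectional curvature at $x$ is invariant under $\gh$ and under $e^{tJ}$. By \eqref{transitive} it is constant on the unit sphere of $T_xM$, and by local homogeneity it is constant on $B$. So $B$ is a complex space form.

If $\gc=0$, then the isotropy acts transitively on the unit sphere of $T_xM$. By Theorem~\ref{known}~(iii) and local homogeneity, $B$ is locally symmetric. Since it is not flat and all its unit vectors are equivalent under isometries, it has rank one.

Finally, if $T_1M$ is homogeneous, then it is complete, and so is $M$. If $M$ is also simply connected, then it is a Euclidean space or a symmetric space of rank one. This proves Theorem~\ref{A}.

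\begin{remark}
The bundle of tangent vectors of length $r$ of $(M,g)$ is homothetic to the unit tangent bundle of $(M,r^{-2}g)$. So Theorems~\ref{A} and~\ref{B} hold for every radius, the exceptional curvature being $r^{-2}$.
\end{remark}

\section{Examples and leaves of symmetry}

\begin{example}[Dimension two]
Theorem~\ref{B} is false for $n=2$. The unit tangent bundle of the unit $2$-sphere is a round projective space $\R P^3$, and its Killing fields form a space of dimension $6$. The fields listed in Theorem~\ref{B} only span a subspace of dimension $5$. The missing one is $(Ju)^\hor$.
\end{example}

\begin{example}[Solutions on a single fibre]
The bracket formula alone does not imply Theorem~\ref{B}. If $R=R^J-2R^1$, then $R(u,v)Ju=-Jv$ for orthonormal $u,v$. So $\xi=Ju$ solves \eqref{bf} on one fibre, with zero right hand side. If $R=2R^1$ and $\xi=\la a,u\ra u$, then
$$\partial_v\xi+R(u,v)\xi=(u\wedge v)a,$$
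which also has the form required by \eqref{bf}. These solutions, of degrees $1$ and $2$, are excluded only by using the horizontal equation \eqref{skew}.
\end{example}

The fibres of $T_1M$ are symmetric spaces, but their transvections do not extend, in general, to transvections of $T_1M$. They do so for the sphere of curvature $2$, by \cite[Example 6.3]{ORT}. Theorem~\ref{B} shows that this is essentially the only case.

\begin{prop}
Let $M$ be a simply connected Riemannian manifold of dimension $n\ge3$. The fibres of $T_1M$ are everywhere tangent to the distribution of symmetry if and only if $M$ is flat or has constant curvature $2$.
\end{prop}

\begin{proof}
Let $Z$ be as in Theorem~\ref{B}, let $P=\nabla\xi_0+C$, and assume that $Z_u=w^\ver$ at a point $u$ over $x$. For any fields $F,F'$, the covariant derivative of $Z$ in $T_1M$ is given by
$$2\la\nabla_FZ,F'\ra=F\la Z,F'\ra-F'\la Z,F\ra-\la Z,[F,F']\ra.$$
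We evaluate this at $u$ on the test fields of Proposition~\ref{bracket}. Its horizontal part and its vertical part vanish if and only if, respectively,
\begin{equation}\label{transvection}
(\nabla\xi_0)_x=-\tfrac12R(u,w),\qquad P_x=w\wedge u.
\end{equation}
The mixed part vanishes whenever $p=0$, since then $\xi_0(x)=0$ and $(\nabla P)_x=0$.

If $M$ is flat, we obtain a transvection with value $w^\ver$ by taking $p=0$, $\xi_0=0$ and $C_x=w\wedge u$. If $M$ has constant curvature $2$, we take $p=0$, $C=0$, $\xi_0(x)=0$ and $(\nabla\xi_0)_x=w\wedge u$.

Conversely, assume that every vertical vector is the value of a transvection, and that $M$ is not flat. Let $\gl\neq0$ be the holonomy algebra at $x$ and let $\gc$ be its centralizer in $\so(T_xM)$. By \eqref{transvection},
$$R(u,w)-2\,u\wedge w=2C_x\in\gc\qquad\text{for all orthonormal }u,w.$$
So $\so(T_xM)=\gl+\gc$, and $\gl$ is an ideal. If $\gc\ne0$, then $n=4$, the algebras $\gl$ and $\gc$ are the two simple ideals of $\so(4)$, and $R$ is twice the projection onto $\gl$. This violates the first Bianchi identity. Hence $\gc=0$ and $R=2R^1$.
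\end{proof}

\end{document}
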